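\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\numberwithin{equation}{section}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\I}{\mathbf I}
\newcommand{\Ib}{\bar{\mathbf I}}
\newcommand{\W}{\mathbf W}
\newcommand{\KM}{\mathbf K^{M}}
\newcommand{\KMW}{\mathbf K^{MW}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CW}{\widetilde{\mathrm{CH}}{}}
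\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\two}{\langle\!\langle-1\rangle\!\rangle}

\begin{document}
\title{Chow-Witt groups and $\I$-cohomology rings of real quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Chow-Witt groups and the bigraded $\I$-cohomology groups, with twists, of all non-split smooth quadrics over the reals. For those with a real point we obtain the whole $\I$-cohomology ring. In contrast to the split case, the answer is not topological: it involves cyclic $2$-groups whose orders depend on the binary expansion of the dimension $N$ of the anisotropic part. The Chow-Witt ring is the fibre product of $\I$-cohomology and the Chow ring if and only if $N\le4$. In general it is an extension of this fibre product by an explicit ideal of square zero.
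\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chow-Witt ring of Barge and Morel \cite{BM} and Fasel \cite{Fa08} refines the Chow ring by means of quadratic forms. It is usually computed in two steps. One first finds the $\I$-cohomology ring, and then glues it to the Chow ring along Chow groups modulo two \cite{HW}. Hornbostel, Xie and Zibrowius \cite{HXZ} did this for split quadrics over any field of characteristic $\ne2$. Over $\RR$, they found that $\I$-cohomology in geometric bidegrees is the singular cohomology of the real points. They also computed the singular cohomology of the other real quadrics, and left the $\I$-cohomology of non-split quadrics open.

In this paper we treat all non-split smooth quadrics over $\RR$. These are the anisotropic quadrics $X_N\subset\PP^{N-1}$, defined by a sum of $N\ge2$ squares, and the quadrics $Q_{p,q}$ of signature $(p+1,q+1)$ with $p\ge0$ and $N:=q-p\ge2$. They are not cellular, and their Chow groups have torsion as soon as $N\ge5$. We write $l$ for the twist by $\Oo(l)$.

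The main step is to compute the cohomology of the Witt sheaf $\W$ on $X_N$. Let $v(m)$ be the $2$-adic valuation of $m$, with $v(0)=\infty$, and let $\len(m)$ be the number of its binary digits. Write $M\sqsubseteq m$ if $M>0$ arises from $m$ by replacing some final binary digits (possibly none) by zeros. For $0\le 2c<M$ put
\[
\ell_M(c)=\min\{v(2c),\len(M-2c)\},
\]
and put $\ell_M(c)=0$ for other $c$. For $k\ge1$ put
\begin{align*}
a_N(k)&=\#\{M<N: M\sqsubseteq 8k-4\text{ or }M\in\{8k-3,8k-2\}\},&\mu_N(k)&=\min\{a_N(k),v(8k)\},\\
b_N(k)&=\#\{M<N: M\sqsubseteq 8k,\ M\ne 8k\},&\nu_N(k)&=b_N(k)-a_N(k)+\mu_N(k).
\end{align*}

\begin{theoremA}
Let $N\ge2$. Put $\Lambda^c=\ZZ/2^{\ell_{N-1}(c)}$ if $4\mid c$, and $\Lambda^c=0$ otherwise.
\begin{enumerate}
\item Let $l\not\equiv N\bmod 2$. For odd $N$ we have $H^c(X_N,\W,l)\cong\Lambda^c$, except that $H^{4k+1}\cong\ZZ/2$ if $N\in\{8k+3,8k+5\}$. For even $N$ all groups vanish, except that $H^{N/2-1}\cong\ZZ/2$ if $N\equiv2\bmod4$.
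\item Let $l\equiv N\bmod2$. Then $H^c(X_N,\W,l)$ is $\Gamma_{N-2-c}$ for odd $N$ and $\Lambda^c\oplus\Gamma_{N-2-c}$ for even $N$, where for $k\geq1$
\[
\Gamma_{4k-1}=\ZZ/2^{\mu_N(k)},\qquad\Gamma_{4k-2}=\ZZ/2^{\nu_N(k)},\qquad
\Gamma_{4k-3}=\begin{cases}\ZZ/2&\text{if }N\in\{8k-5,8k-3\},\\(\ZZ/2)^2&\text{if }N=8k-4,\end{cases}
\]
and all other $\Gamma_d$ are zero.
\end{enumerate}
\end{theoremA}

For instance, the Pfister quadric $X_{2^n}$ has $H^{4k}(X_{2^n},\W)\cong\ZZ_{(2)}/8k$ for $0<4k<2^{n-1}$. Table~\ref{table} lists small cases.

To pass to $\I$-cohomology, let $E^{c,w}=H^c(X,\Ib^{c+w})$, and let $D_l\colon E^{c,w}\to E^{c+1,w}$ be the Bockstein differential with twist $l$. Write $\HH_l$ for its homology. Let $G^wH^c(X,\W,l)$ be the image of $H^c(X,\I^{c+w},l)$. We give explicit descriptions of the ring $E$ and of $D_l$ in Propositions~\ref{basis} and~\ref{EQ} and formula~\eqref{Dformula}, and of the filtration $G$ in Theorems~\ref{groups} and~\ref{Qring}.

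\begin{theoremB}
Let $X$ be $X_N$ or $Q_{p,q}$, with $N\ge2$. Then $G^w/G^{w+1}\cong\HH_l^{\bullet,w}$, and the maps
\[
H^c(X,\I^{c+w},l)\longrightarrow G^wH^c(X,\W,l)\times_{\HH_l^{c,w}}\ker(D_l|E^{c,w})
\]
form an isomorphism of $\ZZ\oplus\ZZ\oplus\ZZ/2$-graded rings. For $p\ge1$ and $n=\lceil\log_2N\rceil$ we have
\[
H^\bullet(Q_{p,q},\W,\Oo\oplus\Oo(1))\cong\ZZ[\alpha,\beta,\varpi]/(\alpha^2,\beta^2,\varpi^2,\alpha\varpi,\beta\varpi,\alpha\beta-2^n\varpi)\ \oplus\ T
\]
as graded commutative rings, with $|\alpha|=(p,\overline{p+1})$, $|\beta|=(q,\overline{q+1})$ and $|\varpi|=(p+q,\overline{p+q})$. The ideal $T$ is annihilated by $\alpha,\beta,\varpi$ and $T$. Its part of degree $(c,\bar l)$ is $H^{c-p-1}(X_N,\W,l+p+1)$, except that the untwisted group $H^0(X_N,\W)$ is omitted.
\end{theoremB}

The case $p=0$ is included in Theorem~\ref{Qring}. We deduce that the real cycle class map of $Q_{p,q}$ is bijective on all groups $H^c(\I^{c+w},l)$ exactly when $w\ge\lceil\log_2N\rceil$ (Corollary~\ref{real}). For Chow-Witt rings we obtain the following.

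\begin{theoremC}
Let $X$ be $X_N$ or $Q_{p,q}$, with $N\ge2$. There are exact sequences
\[
0\to K^c_l(X)\to\CW^c(X,l)\to H^c(X,\I^c,l)\times_{\Ch^c(X)}\CH^c(X)\to0,
\]
where $K^c_l(X_N)=E^{c-1,1}/(\ker D_l+\ker\Sq^1)$ and $K^c_l(Q_{p,q})=K^{c-p-1}_{l+p+1}(X_N)$. Moreover:
\begin{enumerate}
\item $K$ is an ideal of square zero, on which $\CW^\bullet$ acts through $\Ch^\bullet$. It vanishes if and only if $N\le4$.
\item The group extension is determined by the following rule. If $\tilde a$ lifts an element of order two of the fibre product, with Chow component $t$, then $2\tilde a$ is the class in $K^c_l$ of any solution $z\in E^{c-1,1}$ of $D_lz=\rho t$. Here $\rho\in E^{0,1}$ is the class of $-1$.
\end{enumerate}
\end{theoremC}

Thus the fibre product description of \cite[Theorem~B]{HXZ} fails for every real quadric with $N\ge5$. The extension need not split (Example~\ref{ten}).

Our additive results are complete, but two multiplicative questions remain open. For the anisotropic quadrics we determine products in $\W$-cohomology only on the graded ring associated with $G$. For $N\ge5$ we determine products in the Chow-Witt ring only modulo $K$, unless one factor lies in $K$.

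\medskip
The closest earlier computations for non-split real quadrics concern Balmer's four-periodic Witt groups, found by Xie \cite{Xi19,Xi26} using Clifford algebras; see also \cite{Le} for the anisotropic surface. In dimension at most three these coincide with $\W$-cohomology. In higher dimensions they are only the abutment of the Gersten-Witt spectral sequence. We do not use Xie's results, but they provide a check: for odd $N$, the orders of the groups $\Lambda^c$ multiply to the order of the cyclic Witt group of $X_N$. Unramified groups of quadrics, which form our degree zero, were studied by Kahn and Sujatha \cite{KS}.

Our inputs are Rost's motivic decomposition \cite{Ro,KM} and Yagita's computation for the real Rost motive \cite{Ya10}, which builds on \cite{OVV}. The method is Pardon's spectral sequence \cite{To,AF}. The idea of assembling $\I$-cohomology from $\W$-cohomology and Bocksteins is taken from Wendt \cite{We}. The stratification in Section~\ref{sec:mult} extends the one used in \cite{HXZ}.

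\section{Conventions and notation}

\subsection{Quadrics}
All varieties are defined over $\RR$. We use the equations
\[
X_N:\ z_1^2+\dots+z_N^2=0,\qquad Q_{p,q}:\ x_0y_0+\dots+x_py_p+z_1^2+\dots+z_N^2=0\quad(N=q-p).
\]
The varieties $X_0$ and $X_1$ are empty. Twists are read modulo two. In dimension $\ge3$ every line bundle is some $\Oo(l)$. We put $n=\lceil\log_2N\rceil$, so that $2^n=0$ in the Witt ring of $\RR(X_N)$.

\subsection{Binary expansions}
The sum of the binary digits of $m$ is $s(m)$. We have $v(m!)=m-s(m)$ and $s(m-1)=s(m)-1+v(m)$. For $M>0$, the relation $M\sqsubseteq m$ means $0\le m-M<2^{v(M)}$.

\subsection{$\I$-cohomology}
For localization, homotopy invariance, pushforwards, products and Euler classes we refer to \cite{Fa08,Fa13,HXZ}. There are long exact sequences
\[
H^{c-1}(X,\Ib^j)\xrightarrow{\ \partial\ }H^c(X,\I^{j+1},l)\xrightarrow{\ \iota\ }H^c(X,\I^j,l)\xrightarrow{\ r\ }H^c(X,\Ib^j),
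\]
and $D_l=r\partial$. We call $c$ the \emph{degree} and $w$ the \emph{weight} of an element of $E^{c,w}$. There is nothing in negative weights, so $G^0$ is all of $\W$-cohomology. The class $\rho$ is the reduction of $\two=2\in I(\RR)$. Hence $2G^w\subset G^{w+1}$. Let $h\in E^{1,0}$ be the hyperplane class.

We say that a class in $E$ \emph{lifts} if it lies in the image of $r$. Boundaries always lift. Classes that lift are preserved by pullbacks, pushforwards and multiplication by $\rho$.

\begin{lemma}\label{fibre}
If all $D_l$-cycles lift, then $G^w/G^{w+1}\cong\HH^{\bullet,w}_l$ and the map of Theorem~B is bijective.
\end{lemma}
\begin{proof}
The hypothesis says that $\ker\partial=\ker D_l$, so $r$ is injective on $\operatorname{im}\partial=\ker\iota$. Suppose that $x\in H^c(X,\I^j,l)$ has $r(x)=0$ and vanishes in $\W$-cohomology. We show $x=0$ by induction on $j$, the case $j\le0$ being trivial. The class $\iota x$ has the same two properties, so $\iota x=0$, and then $r(x)=0$ gives $x=0$.

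Applying this to $\iota x$ shows that the kernel of the map to $\W$-cohomology is $\operatorname{im}\partial$. Hence $G^w/G^{w+1}=\operatorname{im}r/r(\operatorname{im}\partial)=\HH_l^{\bullet,w}$, and the map to the fibre product is also surjective.
\end{proof}

\begin{lemma}\label{obstruction}
A $D_l$-cycle $z\in E^{c,w}(X_N)$ lifts if $\HH_l^{c+1,w'}(X_N)=0$ for all $w'>w$.
\end{lemma}
\begin{proof}
Since $r\partial z=0$, we have $\partial z=\iota u_1$ for some $u_1$. The cycle $r(u_1)$ has weight $w+1$, so it is a boundary $D_lz_1$. Then $u_1-\partial z_1=\iota u_2$ and $\partial z=\iota^2u_2$. Repeating this, $\partial z$ comes from $\I^j$ for arbitrarily large $j$. But $\I^j=0$ on $X_N$ for $j>N-2$, because $\RR(X_N)$ is not formally real and so has $2$-cohomological dimension $N-2$.
\end{proof}

\section{$\Ib$-cohomology of anisotropic quadrics}

\subsection{Bocksteins and Steenrod squares}
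Let $H^{*,*}$ denote motivic cohomology modulo two, so that $H^{*,*}(\RR)=\FF[\rho,\tau]$. Let $A(X)$ be \'etale cohomology modulo two, and let $F^cA^k(X)$ be the image of $H^{k,k-c}(X)$. This is the coniveau filtration. The next lemma is presumably known to experts; in weight zero it is due to Totaro \cite{To}.

\begin{lemma}
If $\tau$ is injective on $H^{*,*}(X)$, then $E^{c,w}(X)=\gr_F^cA^{2c+w}(X)$, compatibly with products and pushforwards, and $D_l$ is induced by $\Sq^2+lh$.
\end{lemma}
\begin{proof}
By the Milnor conjectures \cite{Vo,OVV}, the cofibre $\pi\colon H\ZZ/2\to\mathbf k$ of $\tau$ represents $\Ib^*$-cohomology. This gives the first assertion. As $\I^*$ is a homotopy module, $D_0$ is induced by a map $\Phi\colon\mathbf k\to\Sigma^{2,1}\mathbf k$. The spectrum $H\ZZ/2$ has no non-zero endomorphism of bidegree $(3,0)$, and those of bidegree $(2,1)$ are spanned by $\Sq^2$ and $\rho\Sq^1$ \cite[Theorem~1.1]{HKO}. Thus $\Phi\pi=\pi(\epsilon\Sq^2+\epsilon'\rho\Sq^1)$ with $\epsilon,\epsilon'\in\FF$. Evaluation on $\tau$ gives $\epsilon'=0$, since $\Sq^1\tau=\rho$ and $\Sq^2\tau=0$. Evaluation on $h\in\Ch^1(\PP^2)$ gives $\epsilon=1$ by \cite[Theorem~1.1]{To}. Finally, $D_l=D_0+lh$ by \cite[Theorem~3.4.1]{AF}.
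\end{proof}

Suppose an element of $F^c$ is written as a polynomial in $\rho$ and $h$. Its monomial $\rho^ih^j$ stands for $\rho^ih^j\tau^{j-c}\in H^{*,*}(X)[\tau^{-1}]$. The Cartan formula gives $\Sq^1\tau^m=m\rho\tau^{m-1}$ and $\Sq^2\tau^m=\binom m2\rho^2\tau^{m-1}$. So on $F^c$ we may compute term by term with
\begin{equation}\label{Dformula}
D_l(\rho^ih^j)=\Big((j+l)h+\tbinom{c-j+1}{2}\rho^2\Big)\rho^ih^j,\qquad\Sq^1(\rho^ih^j)=(c+j)\rho^{i+1}h^j.
\end{equation}

\subsection{The coniveau filtration}
Complex conjugation acts freely on $X_N(\CC)$. The quotient is the Grassmannian of planes in $\RR^N$, with $w_1=\rho$ and $w_2=h$. Hence
\[
A_N:=A(X_N)=\FF[\rho,h]/(f_N,f_{N+1}),\qquad f_0=0,\quad f_1=1,\quad f_{k+1}=\rho f_k+hf_{k-1}.
\]
This ring has dimension $\binom N2$. In formal roots $\rho=\xi+\xi'$ and $h=\xi\xi'$ we have $\rho f_k=\xi^k+\xi'^k$. For a power of two $P$, it follows that
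\begin{equation}\label{identities}
f_{mP}=\rho^{P-1}f_m^P,\qquad\rho^Pf_M+f_{M+P}=h^Pf_{M-P}\quad(M\ge P).
\end{equation}
The recursion shows that $h^jf_k=0$ in $A_N$ for $j+k\ge N$. It also gives $f_k\equiv\rho^{k-1}$ modulo $h$, and $f_m\equiv h^{(m-1)/2}$ modulo $\rho$ for odd $m$.

We filter $V_M=\FF[\rho]/\rho^M$ as follows. Put $w_M(0)=0$. For $0<2c\le M$ put $w_M(c)=s(M'-2c)$, where $M'$ is least with $M'\sqsubseteq M$ and $M'\ge2c$. Then let
\[
F^cV_M=(\rho^{2c+w_M(c)})\ \text{ for }0\le2c\le M,\qquad F^cV_M=0\ \text{ for }2c>M.
\]
For $M=2^m$, the piece $\gr^0$ has length $m+1$, and $\gr^c$ has length $v(2c)$ for $0<2c<M$. In general $\gr V_M$ is the concatenation of the $\gr V_{2^m}$ for the binary digits $2^m$ of $M$, in decreasing order and with unchanged weights. Thus $\gr^cV_M$ is a cyclic $\FF[\rho]$-module of length $\ell_M(c)$, with generator of weight $w_M(c)$.

Let $R_m$ be the Rost motive of the Pfister form $2^m\langle1\rangle$.

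\begin{theorem}[Rost, Yagita]\label{RY}
\leavevmode
\begin{enumerate}
\item If $N=2^m+r$ with $0<r\le2^m$, then
$M(X_N)\cong\bigoplus_{0\le i<r}R_{m+1}(i)[2i]\oplus M(X_{2^m-r})(r)[2r]$.
\item Multiplication by $\tau$ is injective on $H^{*,*}(R_m)$, and $A(R_m)=V_{2^m-1}$ as filtered modules.
\end{enumerate}
\end{theorem}

For (1) see \cite{Ro} and \cite[\S7]{KM}. Part (2) is \cite[Theorem~5.3]{Ya10}. There $H^{*,*}(R_m)$ is described as the $\FF[\rho,\tau]$-subalgebra of $\FF[\rho,\tau^{\pm1}]/(\rho^{2^m-1})$ generated by $\tau^{-1}\rho^m$ and its images under products of Milnor operations. These elements are $\tau^{-c}\rho^{2c+s(2^m-2c)-1}$ for $0<c<2^{m-1}$, and $s(2^m-2c)-1=w_{2^m-1}(c)$.

For $0\le i<\lfloor N/2\rfloor$, let $L_i$ be the unique integer of largest valuation in the open interval $(2i,2N-2i)$, and let $P_i=2^{v(L_i)}$. Then $L_i-P_i\le2i$ and $L_i+P_i\ge2N-2i$. Put
\[
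g_i=h^{\,i-(L_i-P_i)/2}\,f_{L_i/P_i}^{\,P_i}.
\]

\begin{proposition}\label{basis}
Multiplication by $\tau$ is injective on $H^{*,*}(X_N)$, and
\[
A_N=\bigoplus_iV_{P_i-1}\,g_i,\qquad F^cA_N=\bigoplus_i\,(F^{c-i}V_{P_i-1})\,g_i.
\]
\end{proposition}
\begin{proof}
Write $N=2^m+r$ as above. For $i<r$ we have $P_i=2^{m+1}$. For $i\ge r$, the reflection $t\mapsto2^{m+1}-t$ preserves valuations and carries the interval for $(N,i)$ to that for $(2^m-r,i-r)$. By induction $M(X_N)\cong\bigoplus_iR_{v(P_i)}(i)[2i]$. So the proposition holds with some generators $\gamma_i$ of \'etale degree $2i$ in place of the $g_i$.

The same induction shows that $P_j>P_i$ implies $j+P_j/2>i+P_i/2$. Indeed, the top Tate twist $i+P_i/2-1$ is at least $2^m-1$ for $i<r$, and at most $2^m-2$ for $i\ge r$.

We have $g_i\equiv h^i$ modulo $\rho$. As $A_N/\rho=\FF[h]/h^{\lfloor N/2\rfloor}$, the $g_i$ are non-zero and generate $A_N$ over $\FF[\rho]$. Also $\rho^{P_i-1}g_i=h^{i-(L_i-P_i)/2}f_{L_i}=0$, because $i+(L_i+P_i)/2\ge N$.

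Suppose that $i=0$ or $L_i\ne L_{i-1}$. Then $P_j>P_i$ for all $j<i$, so $\rho^{P_i-1}\rho^{2(i-j)}\gamma_j\ne0$. Hence $g_i$ has no component along such $\gamma_j$, and $g_i=\gamma_i$. For all other $i$ we have $g_i=hg_{i-1}$ and $P_i=P_{i-1}$. Therefore $(F^{c-i}V_{P_i-1})g_i\subset F^cA_N$ for all $i$. Both equalities now follow by counting dimensions.
\end{proof}

\subsection{The key short exact sequence}
Let $L$ be even, and suppose that $j=L-2c$ satisfies $0<j\le2^{v(L)}$. By \eqref{identities} we can define the polynomial
\[
x(L,c)=f_L/\rho^{v(j!)}.
\]

\begin{lemma}\label{x}
\leavevmode
\begin{enumerate}
\item For $N\le L$, the element $x(L,c)$ lies in $F^cA_N$. Its class in $E^c(X_N)$ has weight $s(j)-1$ and is killed by $\rho^{v(j)}$.
\item If $4\mid L$, then $D_0x(L,c)=\binom{c+1}2\rho^2x(L,c)$.
\item Let $0\le2c<M$. Let $t$ be least with $\lfloor 2c/2^t\rfloor=\lfloor M/2^t\rfloor$, and put $L=2^t(\lfloor M/2^t\rfloor+1)$. Then $w_M(c)=s(L-2c)-1$ and $\ell_M(c)=v(L-2c)$. Modulo $h$, the element $x_{M,c}:=x(L,c)\in F^cA_{M+1}$ is the generator of $F^cV_M$.
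\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=2^{v(L)}$ and $i=(L-P)/2$. For $N=L$ we have $g_i=f_{L/P}^P$, and $x(L,c)=\rho^{P-1-v(j!)}g_i$ generates $(F^{c-i}V_{P-1})g_i$. Moreover $\rho^{v(j)}x(L,c)$ equals $x(L,c+1)$, or $f_L=0$ if $j=2$. Restricting to $X_N$ gives (1). If $P\ge4$, all exponents of $h$ in $x(L,c)$ are divisible by four, so \eqref{Dformula} gives (2).

In (3), the binary digit $2^{t-1}$ occurs in $M$ but not in $2c$. If $2c=L-2^t$, then $w_M(c)=0$ and $\ell_M(c)=t$. Otherwise $L-2^t<2c<L-2^{t-1}\sqsubseteq M$. Then $w_M(c)=s(L-2^{t-1}-2c)=s(L-2c)-1$ and $\ell_M(c)=v(2c)=v(L-2c)$. Finally $x(L,c)\equiv\rho^{2c+s(j)-1}$ modulo $h$.
\end{proof}

The pushforward $A_M\to A_{M+1}$ is multiplication by $h$. Its cokernel is $V_M$, so it is injective for dimension reasons.

\begin{proposition}\label{key}
There are short exact sequences of complexes of $\FF[\rho]$-modules
\[
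0\to\big(E^{\bullet-1}(X_M),D_{l+1}\big)\xrightarrow{\ h\ }\big(E^\bullet(X_{M+1}),D_l\big)\to\gr^\bullet V_M\to0.
\]
The differential on $\gr^cV_M$ is multiplication by $\binom{c+1}2\rho^2$.
\end{proposition}
\begin{proof}
We have $hF^{c-1}A_M\subset F^cA_{M+1}$. By Lemma~\ref{x}(3), the image of $F^cA_{M+1}$ contains $F^cV_M$. So
\[
\dim F^cA_{M+1}\ge\dim F^{c-1}A_M+\dim F^cV_M,
\]
and we must prove equality. For a filtered graded space, let $\omega$ be the sum of the weights of a homogeneous basis of its associated graded. Then $\omega(A_{M+1})\le\omega(A_M)+\omega(V_M)$, with equality exactly when equality holds above for all $c$. It therefore suffices to show that $\omega(A_N)=\sum_{M<N}\omega(V_M)$ for all $N$.

The number $\omega(V_M)$ is additive over the binary digits of $M$. Hence for $0\le u<2^m$,
\[
\omega(V_{2^m-1-u})+\omega(V_{2^m+u})=\omega(V_{2^{m+1}-1}).
\]
So the sum for $N=2^m+r$ exceeds the sum for $2^m-r$ by $r\,\omega(V_{2^{m+1}-1})$. By Theorem~\ref{RY}, $\omega(A_N)$ satisfies the same recursion. The assertions on differentials follow from \eqref{Dformula}.
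\end{proof}

\begin{lemma}\label{B}
The homology $B_M$ of $\gr V_M$ consists of the modules $\gr^cV_M$ with $4\mid c$, whose elements we call \emph{principal}, and of one class in each of the following bidegrees $(c,w)$:
\[
\begin{array}{c|cccc}
M&8k+3&8k+4&8k+5&8k+6\\\hline
(c,w)&(4k+1,0)&(4k+1,1)&(4k+1,1),\ (4k+2,0)&(4k+2,0)
\end{array}
\]
\end{lemma}
\begin{proof}
No differential enters or leaves a degree divisible by four. For $M\ge8k+7$, the degrees $4k+1$, $4k+2$, $4k+3$ have lengths $1,2,1$. They are spanned by consecutive powers $\rho^e,\dots,\rho^{e+3}$, with $\rho^e\mapsto\rho^{e+2}$ and $\rho^{e+1}\mapsto\rho^{e+3}$. This is acyclic. For $8k+3\le M\le8k+6$ only the powers below $\rho^M$ remain. Here $e=8k+2$ if $M=8k+3$, and $e=8k+3$ otherwise. This gives the table.
\end{proof}

\section{$\I$-cohomology: additive structure}

Let $\TT_N$ and $\UU_N$ be the homology of $E(X_N)$ with respect to $D_N$ and $D_{N+1}$, respectively.

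\subsection{The twist $N+1$}

\begin{proposition}\label{U}
If $4\mid N$, then $\UU_N=0$. If $N\equiv2\bmod4$, then $\UU_N$ is one-dimensional, of degree $N/2-1$ and weight $0$. If $N\equiv1\bmod4$, then $\UU_N\cong B_{N-1}$. If $N\equiv3\bmod4$, then $\UU_N\cong B_N$.
\end{proposition}
\begin{proof}
Let $N$ be even, and let $i$ be even with $i+1<N/2$. The intervals defining $L_i$ and $L_{i+1}$ contain the same multiples of four, and at least one. Thus $L_i=L_{i+1}$, $P_i\ge4$ and $g_{i+1}=hg_i$. The exponents of $h$ in $g_i$ are even and all congruent modulo four. By \eqref{Dformula}, the summands of $E(X_N)$ belonging to $g_i$ and $g_{i+1}$ form a subcomplex for $D_1$. It is the cone of an isomorphism, namely multiplication by $h$, so it is acyclic. These pairs exhaust $E(X_N)$, except for the one-dimensional summand $i=N/2-1$ when $N\equiv2\bmod4$.

For odd $N$, apply Proposition~\ref{key} together with $\UU_{N-1}=0$ or $\UU_{N+1}=0$.
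\end{proof}

For $N\equiv3\bmod4$, the principal parts of $B_N$ and $B_{N-1}$ have the same lengths and weights.

\subsection{The canonical twist}
Define the \emph{dimension} of a class in $E^c(X_N)$ to be $N-2-c$. The pushforwards $\TT_N\to\TT_{N+1}$ preserve dimension and weight. A class in $\gr^cV_M$ has dimension $M-1-c\ge(M-1)/2$, so the groups $\TT_N$ stabilize in each dimension. Let $\TT_\infty$ be their colimit.

\begin{lemma}\label{stable}
In dimension $4k-1$, the module $\TT_\infty$ is cyclic over $\FF[\rho]$, with weights $s(k)-1,\dots,s(k-1)+2$. It vanishes in all other dimensions.
\end{lemma}
\begin{proof}
Let $N\ge8$ be a power of two. Then $g_i=h^i$ and $P_i=N$ for all $i<N/2$. By \eqref{Dformula}, the summands with $i\le N/2-2$ form a subcomplex for $D_0$. The pairs $(1,2),(3,4),\dots$ are acyclic. So its homology is $B_{N-1}$, which lies in degrees $\le N/2-4$.

The coefficient $\binom{N/2+1}2$ of $\rho^2h^{N/2-1}$ in $f_{N+1}$ is even. Hence $h^{N/2}$ is a combination of the $h^i$ with $i\le N/2-2$, and the quotient complex is $h^{N/2-1}\gr V_{N-1}$. In dimensions below $N/2$ we obtain $\TT_N\cong h^{N/2-1}B_{N-1}$, and $B_{N-1}$ is principal. The part of dimension $4k-1$ is $\gr^{N/2-4k}V_{N-1}$. It has length $v(8k)$ and a generator of weight $s(k)-1$.
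\end{proof}

\begin{proposition}\label{T}
The $\FF[\rho]$-module $\TT_N$ is the direct sum of the following cyclic modules.
\begin{enumerate}
\item For even $N$ and $4\mid c$: in degree $c$, a module of length $\ell_{N-1}(c)$ with generator of weight $w_{N-1}(c)$. If $4\mid N$, it is generated by $x_{N-1,c}$.
\item In dimension $4k-1$: a module of length $\mu_N(k)$ with generator of weight $s(k-1)+3-\mu_N(k)$.
\item In dimension $4k-2$: a module of length $\nu_N(k)$ with generator of weight $s(k)-1-b_N(k)$. It is generated by the pushforward of $x(M,M-4k)\in E(X_M)$, where $M$ is the largest number counted by $b_N(k)$.
\item In dimension $4k-3$: a module of length one and weight $1$ if $N\in\{8k-5,8k-4\}$, and a module of length one and weight $0$ if $N\in\{8k-4,8k-3\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Filter the union of the complexes $(E(X_N),D_N)$ by $N$. By Proposition~\ref{key}, this gives a spectral sequence with first page $\bigoplus_MB_M$, converging to $\TT_\infty$. Its differentials preserve the weight, lower the dimension by one, and decrease $M$. The columns $M<N$ form a spectral sequence converging to $\TT_N$.

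\emph{Step 1: the first differential on principal classes, for even $M$.} If $4\mid c$, then the number $L$ in Lemma~\ref{x}(3) is divisible by four. So $D_0x_{M,c}=0$ and $D_{M+1}x_{M,c}=hx_{M,c}$. Hence the first differential $\gr^cV_M\to\gr^cV_{M-1}$ is induced by the projection $V_M\to V_{M-1}$. Put $j=M-2c$ and $t=v(M)$. There are three cases.
\begin{itemize}
\item If $j>2^t$, the map is bijective.
\item If $j=2^t$, it is a surjection between modules of lengths $t+1$ and $t$.
\item If $j<2^t$, both modules have length $v(j)$, and their generators have weights $s(j)$ and $s(j)-1$. The kernel and the cokernel are one-dimensional.
\end{itemize}
In the last two cases the kernel has dimension $(M+j)/2-1$ and weight $s(j-2)+1$. In the last case the cokernel has dimension $(M+j)/2-2$ and weight $s(j)-1$.

Cancel these differentials and add the non-principal classes of Lemma~\ref{B}. Writing $M+j=8k$ when $t\ge2$, we are left with exactly one class for each of the following entries:
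\[
\begin{array}{c|c|l|l}
\text{type}&\text{dimension}&\text{column }M&\text{weight}\\\hline
\text{(a)}&4k-1&M\sqsubseteq8k-4&2+s(8k-4-M)\\
&&8k-3,\ \ 8k-2&1,\ \ 0\\\hline
\text{(b)}&4k-2&M+1\sqsubseteq8k,\ M+1\ne8k&s(8k-M-1)-1\\\hline
\text{(c)}&4k-2&8k-4,\ \ 8k-3&1,\ \ 0\\
&4k-3&8k-6,\ \ 8k-5&1,\ \ 0
\end{array}
\]
As $M$ increases, the weights of type (a) run once through $s(k-1)+2,\dots,0$. Those of type (b) run once through $s(k)-2,\dots,0$.

\emph{Step 2: the remaining differentials.} No class is left in a dimension divisible by four, and $\TT_\infty$ vanishes in dimension $4k-3$. So the two classes in that dimension must be hit. The classes of type (b) lie in columns $M\le8k-9$, so they can neither hit these nor support any other differential. Thus the classes of type (c) cancel in pairs. As $\TT_\infty$ also vanishes in dimension $4k-2$, each class of type (b) is hit by the class of type (a) of the same weight. The first $v(8k)$ classes of type (a) survive.

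Now restrict to the columns $M<N$. For even $N$, all principal classes of $B_{N-1}$ survive there: in the full spectral sequence they are hit in Step~1 or are of type (b), so they support no differential. We count these separately, as (1). There are $a_N(k)$ classes of type (a) and $b_N(k)$ further classes of type (b), and $a_N(k)-\mu_N(k)$ pairs of them cancel. This gives the stated dimensions and weights.

\emph{Step 3: multiplication by $\rho$.} In dimension $4k-1$ the map $\TT_N\to\TT_\infty$ is injective. So (2) is cyclic by Lemma~\ref{stable}.

For $M\sqsubseteq8k$ with $M\ne8k$, put $c=M-4k$ and $y_M=x(M,c)$. This is a cycle on $X_M$, and it represents the class of type (b) in column $M-1$. Put $P=2^{v(M)}$ and $j=8k-M<P$. Since $v((j+P)!)=v(j!)+P-1$, dividing the second identity of \eqref{identities} by $\rho^{v((j+P)!)}$ gives
\[
\rho\,y_M+x(M+P,c)=h^Py_{M-P},\qquad\text{where }y_0=0.
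\]
The element $x(M+P,c)$ is a $D_0$-cycle on $X_{M+1}$. So the pushforward $hx(M+P,c)$ of its restriction to $X_M$ is a $D_1$-boundary. Hence $\rho y_M=y_{M-P}$ in $\TT_{M+1}$, and (3) is cyclic.

Two of the listed modules share a degree only if $4\mid N$. In that case $x_{N-1,c}$ with $4\mid c$ is a cycle killed by $\rho^{\ell_{N-1}(c)}$, by Lemma~\ref{x}. So (1) splits off. For $N=8k-4$, the class of weight $0$ in (4) is represented by $x(N,N/2-1)$, which is killed by $\rho$.
\end{proof}

\subsection{Passing to $\W$-cohomology}

\begin{proposition}\label{lift}
On $X_N$, all $D_0$-cycles and all $D_1$-cycles lift.
\end{proposition}
\begin{proof}
If $8\mid L$, then $\TT_L$ vanishes in degrees $\equiv1\bmod4$. By Lemma~\ref{obstruction}, $x(L,c)$ lifts on $X_L$ for $4\mid c$, and so do its restrictions. Hence every principal class of $B_M$ is the image of a $D_0$-cycle on $X_{M+1}$ that lifts. Indeed, for the generator of $\gr^cV_M$ take $x_{M,c}$ if $M\ge2c+4$, and $x(2c+8,c)$ otherwise.

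For $\UU_N$, Lemma~\ref{obstruction} applies to all classes, except possibly to principal classes when $N\equiv5\bmod8$. These have just been dealt with.

For $\TT_N$ we use induction on $N$. Classes pushed forward from $\TT_{N-1}$ lift, and so do suitable representatives of the principal classes. It remains to consider the surviving classes of types (a) and (c) in column $N-1$.
\begin{itemize}
\item A surviving class of type (a) has weight at least $s(k)-1$. Here $4\nmid N$, so in dimension $4k-2$ the module $\TT_N$ has only weights $\le s(k)-2$.
\item A surviving class of type (c) has dimension $4k-3$, and $N\in\{8k-5,8k-4\}$. Then $\TT_N$ vanishes in dimension $4k-4$.
\end{itemize}
In both cases Lemma~\ref{obstruction} applies.
\end{proof}

\begin{theorem}\label{groups}
The groups $H^c(X_N,\W,l)$ are direct sums of filtered cyclic groups, one for each cyclic module in Propositions~\ref{U} and~\ref{T}. A module of length $m$ with generator of weight $w$ corresponds to $\ZZ/2^m$, with $G^{w+e}=2^e\ZZ/2^m$ for $e\ge0$, and the generator of this group maps to the generator of the module. In particular, Theorem~A holds.
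\end{theorem}
\begin{proof}
By Lemma~\ref{fibre} and Proposition~\ref{lift}, the finite filtration $G$ has associated graded $\HH_l$, and $2$ induces $\rho$. This settles every degree in which $\HH_l$ is cyclic. For $N=8k-4$, in dimension $4k-3$, we have $2G^0\subset G^2=0$, so the group is $(\ZZ/2)^2$.

There remains the canonical twist with $4\mid N$ and $4\mid c$. The summand (3) of Proposition~\ref{T} is realized by the pushforward of the corresponding cyclic group on $X_{N-1}$. For the summand (1), write $x_{N-1,c}=x(L,c)$ and $j=L-2c$. Note that $L$ and $j$ are divisible by four. Let $\hat x\in G^{s(j)-1}H^c(X_L,\W)$ be the image of a lift of $x(L,c)$. It suffices to show that $2^{v(j)}\hat x=0$, for then the restriction of $\hat x$ generates the required complement.

By Lemma~\ref{x}(1), $2^{v(j)}\hat x$ lies in $G^{s(j-1)+1}$. We claim that $\TT_L$ has no weight above $s(j-1)$ in degree $c$. The principal classes have weights below $s(j-1)$. The other classes are of type (b), with $8k=L+j$. Now $L\sqsubseteq8k-4$, and the class of type (a) in column $L$ has weight $2+s(j-4)=s(j-1)$. So all classes of type (b) of larger weight are hit from columns $M<L$. This proves the claim, and $2^{v(j)}\hat x=0$.
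\end{proof}

\begin{table}[h]
\[
\begin{array}{c|l|l}
\toprule
N&l=0&l=1\\\midrule
3&H^0=\ZZ/4,\ H^1=\ZZ/2&H^0=\ZZ/2\\
4&H^0=\ZZ/4,\ H^1=(\ZZ/2)^2&\\
5&H^0=\ZZ/8,\ H^1=\ZZ/2&H^0=H^2=\ZZ/2\\
6&H^0=\ZZ/8,\ H^1=\ZZ/4&H^2=\ZZ/2\\
7&H^0=\ZZ/8&H^2=\ZZ/8\\
8&H^0=H^3=\ZZ/8&\\
9&H^0=\ZZ/16&H^0=\ZZ/2,\ H^4=\ZZ/8\\
10&H^0=\ZZ/16,\ H^1=H^4=\ZZ/2,\ H^5=\ZZ/8&H^4=\ZZ/2\\
\bottomrule
\end{array}
\]
\caption{The non-zero groups $H^c(X_N,\W,l)$ for $3\le N\le10$.}\label{table}
\end{table}

\section{$\I$-cohomology: multiplicative structure}\label{sec:mult}

Let $Q=Q_{p,q}$ with $p\ge0$ and $N=q-p\ge2$. Consider
\[
\Pi=\{y=0,\ z=0\}\cong\PP^p,\qquad U=Q\smallsetminus\Pi,\qquad Z=U\cap\{y=0\},\qquad Y=U\cap\{y_1=\dots=y_p=0\}.
\]
The subspace $\Pi$ has codimension $q$, and its normal bundle has determinant $\Oo(q-1)$. The subvarieties $Z\subset Y$ of $U$ are smooth, with normal bundles $\Oo(1)^{\oplus p+1}$ and $\Oo(1)^{\oplus p}$ in $U$. Projection to $[z]$ makes $Z$ a vector bundle over $X_N$. Projection to $[y]$ makes $U\smallsetminus Z$ an affine space bundle over $\PP^p$.

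The strata $U\smallsetminus Z$, $Z$ and $\Pi$ contribute to cohomology in the disjoint ranges of degrees $[0,p]$, $[p+1,q-1]$ and $[q,p+q]$. So the localization sequences have only two possibly non-zero boundary maps,
\[
\delta_1\colon H^p(\PP^p)\to H^0(X_N),\qquad\delta_2\colon H^{q-1}(U)\to H^0(\Pi).
\]
With coefficients in $\I^*$ we have $\delta_2=0$, because the source is killed by $2^n$ and the target is torsion-free. The same argument with $\rho^n$ works for $\Ib^*$. For $\Ib^*$ we also have $\delta_1=0$, since $h^p$ extends to $Q$.

Let $\lambda$ be the class of $\Pi$. For $x\in E(X_N)$, let $[x]\in E(Q)$ be the class whose restriction to $U$ is the pushforward of $x$ from $Z$.

\begin{proposition}\label{EQ}
We have
\[
E(Q)=\FF[\rho]\{1,h,\dots,h^p\}\ \oplus\ [E(X_N)]\ \oplus\ \FF[\rho]\{\lambda,\lambda h,\dots,\lambda h^p\}.
\]
The map $x\mapsto[x]$ is linear over $\FF[\rho,h]$. Furthermore $h^{p+1}=[1]$, $[x][x']=[h^{p+1}xx']$ and $\lambda[x]=\lambda^2=0$. The differentials are $\rho$-linear, with
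\[
D_lh^i=(i+l)h^{i+1},\qquad D_l[x]=[D_{l+p+1}x],\qquad D_l(\lambda h^i)=(q-1+i+l)\lambda h^{i+1}.
\]
\end{proposition}
\begin{proof}
The additive statement has just been proved. In degrees below $q$ we can compute on $U$. There the formulas follow from the projection and self-intersection formulas, and from the compatibility of Bocksteins with pushforwards. In degrees $\ge q$ there is no $\rho$-torsion, so products and differentials involving $[x]$ vanish there. The formulas for $\lambda h^i$ are pushed forward from $\Pi$.
\end{proof}

Recall that $E^0(X_N)=\FF[\rho]/\rho^n$. For $l\equiv p+1$, the differential maps $\FF[\rho]h^p$ onto $[E^0(X_N)]$. So $\HH_0(Q)\oplus\HH_1(Q)$ is the sum of two parts. The first is a free $\FF[\rho]$-module on
\begin{equation}\label{free}
1,\quad\rho^nh^p,\quad\lambda,\quad\lambda h^p,\qquad\text{with twists}\quad0,\quad p+1,\quad q+1,\quad p+q.
\end{equation}
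The second is the shifted homology of $X_N$, without its untwisted part of degree zero.

We now lift the classes \eqref{free}. Let $\beta$ be the pushforward of $1$ from $\Pi$, and let $\varpi$ be the pushforward of a real point. The section $y_0$ defines a twisted form $\langle y_0\rangle$ of rank one on $Y\smallsetminus Z$, whose residue along $Z$ has rank one. Since $2^n=0$ in $W(\RR(Z))$, the form $\alpha_0=\two^n\langle y_0\rangle$ is unramified on $Y$. Pushing it forward gives
\[
\alpha\in H^p(U,\I^{p+n},p+1)=H^p(Q,\I^{p+n},p+1),\qquad r(\alpha)=\rho^nh^p.
\]

\begin{theorem}\label{Qring}
All $D_l$-cycles on $Q$ lift, and
\[
H^\bullet(Q,\W,\Oo\oplus\Oo(1))=\ZZ\{1,\alpha,\beta,\varpi\}\oplus T,
\]
with $T$ as in Theorem~B. The filtration on $T$ is that of Theorem~\ref{groups}. The generators $1,\alpha,\beta,\varpi$ have weights $0,n,0,0$, and $2^e$ times a generator of weight $w$ has weight $w+e$. For $p\ge1$ and a suitable sign of $\varpi$, the products are those of Theorem~B. For $p=0$, the relations $\alpha^2=\alpha\varpi=0$ are replaced by $\alpha^2=4^n$ and $\alpha\varpi=2^n\beta$.
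\end{theorem}
\begin{proof}
The classes \eqref{free} lift. Cycles $[x]$ lift by Proposition~\ref{lift} and the vanishing of $\delta_2$. So all cycles lift.

The $\W$-cohomology of $\PP^p$ is free on $1$ and on the class of a point, the latter with twist $p+1$ \cite{Fa13}. On $U\smallsetminus Z$, the second generator is the pushforward of $\langle y_0\rangle$. Its image under $\delta_1$ has rank one, so it generates $H^0(X_N,\W)=\ZZ/2^n$. The localization sequences now give the additive statement, and Lemma~\ref{fibre} gives the filtration.

The ideal $T$ is the torsion subgroup, and there is no torsion in degrees $\ge q$. So products with $T$ can be computed on $U$, and $\beta T=\varpi T=0$. The Euler class $e$ of $\Oo(1)$ equals $\partial(1)$ \cite[Lemma~3.1]{Fa13}, so it vanishes in $\W$-cohomology. On $U$, the elements of $T$ are pushed forward from $Z$. Their restrictions to $Z$ are multiples of $e^{p+1}$, whence $T^2=0$. The restriction of $\alpha$ to $Z$ is $e^p\alpha_0|_Z$. Here $\alpha_0|_Z$ lies in $H^0(X_N,\I^n,1)$, which vanishes because $E^{0,w}(X_N)=0$ for $w\ge n$. So $\alpha T=0$.

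On $U$, the class $\alpha^2$ is the pushforward of $e^p\alpha_0^2$. This gives $\alpha^2=4^n$ for $p=0$, and $\alpha^2=0$ for $0<2p<q$. For $2p\ge q$, the untwisted group of degree $2p$ is zero.

The subspace $\{x=0,\ z=0\}$ is a section of $U\smallsetminus Z\to\PP^p$. So $\alpha$ restricts on it to $\pm2^n$ times the class of a point. The automorphism exchanging $x$ and $y$ carries this subspace to $\Pi$, and it acts on $\ZZ\alpha$ by a sign. By the projection formula, $\alpha\beta=\pm2^n\varpi$. For $p=0$, multiplying by $\alpha$ gives the formula for $\alpha\varpi$. All other products of generators of positive degree vanish for dimension reasons.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Combine Lemma~\ref{fibre} with Proposition~\ref{lift} and Theorem~\ref{Qring}. All maps involved are multiplicative.
\end{proof}

\section{Real realization}

For a smooth real variety $X$, the real cycle class maps $H^c(X,\I^j,l)\to H^c(X(\RR),\ZZ(l))$ identify the target with the colimit of the sources along multiplication by $\two$ \cite{Ja,HWXZ}. In general they are known to be bijective for $j>\dim X$. For quadrics we get the exact range.

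\begin{corollary}\label{real}
Let $q-p\ge2$, $n=\lceil\log_2(q-p)\rceil$ and $w\ge0$. The maps
\[
H^c(Q_{p,q},\I^{c+w},l)\to H^c(Q_{p,q}(\RR),\ZZ(l))
\]
are bijective for all $c$ and $l$ if and only if $w\ge n$. For $w<n$, $c=p$ and $l=p+1$, the cokernel is cyclic of order $2^{n-w}$.
\end{corollary}
\begin{proof}
The weights in $V_{2^m-1}$ are less than $m$. By Proposition~\ref{basis}, $E(X_N)$ therefore has weights less than $n$. So in weights $w\ge n$, multiplication by $\rho$ is bijective on $E(Q)$, on $\ker D_l$ and on $\HH_l$. Likewise $2\colon G^w\to G^{w+1}$ is bijective. By Theorem~B, multiplication by $\two$ is then bijective.

In degree $p$ with twist $p+1$, the groups are $\ZZ\alpha$ for all $w\le n$. For $w<n$ the transition map to weight $w+1$ is multiplication by $2$. This gives the cokernel.
\end{proof}

\section{Chow-Witt rings}

The Chow ring of $X_N$ is known \cite{Ro,KM,Ya08}. Its torsion subgroup is killed by $2$, and it vanishes for $N\le4$. In particular, torsion injects into $\Ch^\bullet=E^{\bullet,0}$.

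\begin{proof}[Proof of Theorem~C]
Consider the exact sequence of sheaves of $\KMW_*$-modules
\[
0\to\KMW_c(l)\to\I^c(l)\oplus\KM_c\to\Ib^c\to0.
\]
It shows that $\CW^c(X,l)$ surjects onto the fibre product, with kernel
\[
K^c_l(X)=\operatorname{coker}\big(H^{c-1}(X,\I^c,l)\oplus H^{c-1}(X,\KM_c)\to E^{c-1,1}\big).
\]
The connecting map is linear over $\CW^\bullet$. So $\CW^\bullet$ acts on $K$ through $\Ch^\bullet$, and $K^2=0$.

The first summand has image $\ker D_l$, since all cycles lift. For $X=X_N$, the map on the second summand is the reduction $H^{2c-1,c}(X,\ZZ)\to H^{2c-1,c}(X,\ZZ/2)$. Its image is the kernel of the integral Bockstein. This equals $\ker\Sq^1$, because torsion in $\CH^c$ injects into $\Ch^c$.

Now let $X=Q_{p,q}$. If $c-1\le p$ or $c-1\ge q$, then $E^{c-1,1}=\rho\,\Ch^{c-1}$ comes from $\KM_c$, so $K^c_l=0$. If $c=q$, then $E^{c-1,1}=E^{N-2,1}(X_N)=0$. In the remaining degrees, pushforward from $Z$ is surjective on both summands and bijective on $E^{c-1,1}$. Hence $K^c_l(Q_{p,q})=K_{l+p+1}^{c-p-1}(X_N)$.

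(1) For $N\le4$ there is no torsion in Chow groups, so $\Sq^1=0$ on $E^{\bullet,1}(X_N)$ and $K=0$. Let $N\ge5$. By Proposition~\ref{key}, $E^{N-4,1}(X_N)$ has as a basis the pushforwards of $\rho h$ and $\rho^3$ from $E^{1,1}(X_5)$. On $X_5$ we have $h\rho^3=hf_4=0$. So \eqref{Dformula} gives
\[
D_1(\rho h)=\Sq^1(\rho h)=0,\qquad D_1(\rho^3)=\rho^5\ne0,\qquad\Sq^1(\rho^3)=\rho^4\ne0.
\]
Pushforward is injective on $E$. Hence $K^{N-3}_N(X_N)\cong\ZZ/2$.

(2) An extension of a finitely generated abelian group by an $\FF$-vector space is determined by the doubles of lifts of the elements of order two. Let $\tilde a$ be such a lift, with components $a\in H^c(X,\I^c,l)$ and $t\in\CH^c(X)$.

The complex quadric $X_\CC$ is cellular, so its $\Ib$-cohomology lies in weight zero. Hence $H^c(X_\CC,\I^{c+1},l)=0$, and $\CW^c(X_\CC,l)$ injects into the torsion-free group $\CH^c(X_\CC)$. Since $2t=0$, we get $\tilde a_\CC=0$. The trace form of $\CC/\RR$ is hyperbolic, so the projection formula gives $(1+\langle-1\rangle)\tilde a=0$.

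Therefore $2\tilde a=(1-\langle-1\rangle)\tilde a$. This is the image of $u=\two a\in H^c(X,\I^{c+1},l)$ under the inclusion $\I^{c+1}\subset\KMW_c$. As $\iota u=2a=0$, we have $u=\partial z$ for some $z\in E^{c-1,1}$, and $D_lz=r(u)=\rho t$. The composite of $\partial$ with this inclusion is the connecting map used above. So $2\tilde a$ is the class of $z$. Any two solutions of $D_lz=\rho t$ differ by an element of $\ker D_l$, and thus have the same class.
\end{proof}

\begin{example}\label{ten}
Take $X_{10}$, $c=4$ and $l=0$. By Proposition~\ref{basis}, $E^{3,1}$ has the basis $\rho^7,\rho^5h,\rho^3h^2,\rho h^3$. Using \eqref{Dformula} and the relation $f_{10}=\rho^9+\rho^5h^2+\rho h^4=0$, we find
\[
\ker D_0=\langle\rho^7\rangle,\qquad\ker\Sq^1=\langle\rho^5h,\rho h^3\rangle.
\]
So $K^4_0\cong\ZZ/2$, generated by $\rho^3h^2$. The torsion class $t$ with reduction $\Sq^1\rho^7=\rho^8$ is a $D_0$-cycle. Since $H^4(X_{10},\W)=\ZZ/2$, it defines an element of order two in the fibre product. Now $\rho t=D_0(\rho^3h^2+\rho h^3)$, so every lift of this element to $\CW^4(X_{10})$ has order four. Thus the sequence of Theorem~C does not split.
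\end{example}

\end{document}
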